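\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\def\qq{{\bf Q}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Livingston's rank formula in $\boldsymbol{W}(\qq(\boldsymbol{t}))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho(w)$ be the least dimension of a hermitian form in the Witt class $w\in W(\qq(t))$. Livingston constructed from the signature function a lower bound $r(w)$ for $\rho(w)$, and hence a bound on the 4--genus of knots, and he proved that $\rho(4w)=r(4w)$. We give a short proof of this theorem. A diagonal form of dimension greater than $r(w)$ becomes isotropic when its entries are multiplied by suitable positive polynomials, and such a multiplication does not change $4w$. Beyond basic algebra, the argument uses only Weierstrass approximation and the four-square theorem for number fields.
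\end{abstract}

\maketitle

\section{Introduction.}

The 4--genus $g_4(K)$ of a knot $K\subset S^3$ is the least genus among smooth oriented surfaces embedded in $B^4$ with boundary $K$. Its classical lower bounds, found in the work of Murasugi, Tristram, Levine and Taylor~\cite{murasugi, tristram, levine, taylor}, are computed from a Seifert matrix $V$. The matrix $(1-t)V+(1-t^{-1})V^{T}$ defines a class $w_K$ in the Witt group $W(\qq(t))$ of nonsingular forms that are hermitian for the involution $t\mapsto t^{-1}$. A surface of genus $g$ provides a representative of $w_K$ of dimension $2g$, so $2g_4(K)\ge\rho(w_K)$, in the following notation.

\begin{definition}
The rank $\rho(w)$ of a Witt class $w$ is the smallest dimension of a form belonging to $w$.
\end{definition}

Livingston~\cite{liv} combined the values and the jumps of the signature function of $w$ into an integer $r(w)$, recalled in Section~\ref{secdef}, and proved the result below. Our purpose is to give it a simpler proof.

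\vskip.15in
\noindent{\bf Theorem} (Livingston) {\it Every class $w\in W(\qq(t))$ satisfies $\rho(w)\ge r(w)$ and $\rho(4w)=r(4w)$.}
\vskip.15in

The inequality is a count of signs, which Livingston later shortened in~\cite[Section 3.1]{liv2}. We repeat that count. For the equality, the only earlier proof we know is the one in~\cite{liv}, which has two parts. The first builds a form of dimension $r(w)$ with the signature function of $w$, by means of a parity lemma and successive corrections of signs along the circle. The second shows that $4$ annihilates every class with zero signature function. It quotes a split localization sequence for $W(\qq(t))$, the isomorphism $W(\qq)\cong W(\qq[t,t^{-1}])$, the structure of hermitian Witt groups of number fields, and the structure of $W(\qq)$.

We use neither part, and we need the structure of no Witt group. We start with any representative of $w$ and lower its dimension by two, keeping $4w$ fixed, for as long as the dimension exceeds $r(w)$. The only arithmetic input is the following theorem of Siegel~\cite{siegel}, due to Lagrange for the field $\qq$.

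\vskip.1in
\noindent{\bf Four-square theorem} {\it An element of a number field $E$ that is nonnegative under every real embedding of $E$ is a sum of four squares in $E$.}
\vskip.1in

The ideas have precedents in the theory of quadratic forms. Theorem~\ref{thmreduce} is an elementary one-variable version of the Br\"ocker--Prestel principle for weak isotropy~\cite{brocker, prestel}; see~\cite{au} for the statement of that principle and for hermitian analogues. Lemma~\ref{lemfour} adapts Landau's descent on the degree of a positive polynomial~\cite{landau}, and its doubling step is Witt's argument for the multiplicativity of Pfister forms~\cite[Chapter X]{lam}. Both statements are proved here in full, without appeal to these sources.

\vskip.1in
\noindent{\bf Outline} Section~\ref{secq} displays the plan in the case of $W(\qq)$. Section~\ref{secdef} fixes notation and defines $r$, and Section~\ref{secbound} proves the inequality. The new argument is in Sections~\ref{secreduce} and~\ref{secmain}. An appendix, not needed for the proof, explains why the four-square theorem has to appear.

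\section{The model case of $W(\qq)$.}\label{secq}

Let $w\in W(\qq)$ have signature $\sigma$ and diagonal representative $[f_1,\dots,f_n]$. The formula $\rho(4w)=4|\sigma|$ follows from three observations.

\begin{enumerate}
\item We have $n\ge|\sigma|$. For $\qq(t)$ this becomes Theorem~\ref{thmbound}.
\item If $n>|\sigma|$, the entries include both signs, so $\sum c_if_i=0$ for some positive rationals $c_i$. Then $[c_1f_1,\dots,c_nf_n]$ is isotropic, and its class has rank at most $n-2$. This becomes Theorem~\ref{thmreduce}.
\item Each $c_i$ is a sum of four squares, so $4[c_if_i]=4[f_i]$ by Euler's identity. Thus step (2) preserves $4w$, and it can be repeated until $n=|\sigma|$. This becomes Lemma~\ref{lemfour}.
\end{enumerate}

\section{The function $r(w)$.}\label{secdef}

The fixed field of the involution is $\qq(x)$, where $x=(2-t-t^{-1})/4$. At $t=e^{2\pi i\theta}$ we have $x=\sin^2\pi\theta$, so $x$ identifies the upper half circle with $[0,1]$. From now on, \emph{polynomial} means an element of $\qq[x]$. A \emph{norm} is an element $N(z)=z\bar z$ with $z\in\qq(t)$. For $a,b\in\qq(x)$, expansion gives
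\begin{equation}\label{eqnorm}
N\Big(\frac{1-t}{2}\,a+\frac{1+t}{2}\,b\Big)=xa^2+(1-x)b^2 .
\end{equation}
In particular $x$ and $1-x$ are norms, as is every square in $\qq(x)$.

A nonsingular hermitian form can be diagonalized, and rescaling a basis vector multiplies the corresponding entry by any chosen nonzero norm. Hence every form is congruent to a diagonal form $A=[f_1,\dots,f_n]$ whose entries are square-free polynomials that vanish at neither $0$ nor $1$. We call such a form \emph{normalized}. Recall also that a form is \emph{isotropic} if some nonzero vector is orthogonal to itself. It then splits off a hyperbolic plane, so its class has a representative of dimension two less.

\begin{definition}
Let $A=[f_1,\dots,f_n]$ be a normalized representative of $w$. For $\alpha\in(0,1)$, let $s^+$ and $s^-$ be the right and left limits at $\alpha$ of the signature $\sum_i\sgn f_i$. Put
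$$\sigma_w(\alpha)=\tfrac12(s^++s^-),\qquad J_w(\alpha)=\tfrac12(s^+-s^-).$$
\end{definition}

These are the usual averaged signature and jump functions. They depend only on $w$, because congruence and the addition of hyperbolic planes preserve the signature at all but finitely many points.

\begin{definition}
For an irreducible polynomial $p$ whose set $T_p$ of roots in $(0,1)$ is nonempty, put
$$r_p(w)=\max_{\alpha\in T_p}|\sigma_w(\alpha)|+\max_{\beta\in T_p}|J_w(\beta)|.$$
Then $r(w)=\max_p r_p(w)$.
\end{definition}

Since $\sigma_w$ and $J_w$ are additive in $w$, we have $r(4w)=4r(w)$.

\vskip.1in
\noindent{\bf Comment} Written in terms of $t$, our polynomials $p$ are the symmetric irreducible polynomials of~\cite{liv} with roots on the circle. There the maximum is taken only over those $p$ with a jump at some root, together with the limit $\sigma_w(0)$ of $\sigma_w$ at $0$. The result is the same number. Indeed, $\sigma_w(0)$ is the value of $\sigma_w$ at a rational point, and each value of $\sigma_w$ at a point of continuity equals either $\sigma_w(0)$ or $\sigma_w(\alpha)+J_w(\alpha)$ for a discontinuity $\alpha$.

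Two points in the definition printed in the arXiv version of~\cite{liv} must be read as intended, since otherwise the equality would fail. The term $\sigma_w(0)$ needs an absolute value, as $w=[-1]$ shows. Also, $T_p$ must include the roots of $p$ at which the jump is zero, as it does in the computations of~\cite[Section 8]{liv} and in~\cite{liv2}.

\section{$\rho(w)\ge r(w)$.}\label{secbound}

\begin{theorem}\label{thmbound}
Every representative of $w$ has dimension at least $r(w)$.
\end{theorem}

\begin{proof}
Normalize the representative. Given $p$, order its entries as
\begin{equation}\label{eqsplit}
A=[pg_1,\dots,pg_m,\ h_1,\dots,h_k],
\end{equation}
with all $g_i$ and $h_j$ prime to $p$. At $\alpha\in T_p$ the polynomial $p$ changes sign, while the $g_i$ and $h_j$ do not vanish. Therefore
\begin{equation}\label{eqcount}
\sigma_w(\alpha)=\sum_{j=1}^k\sgn h_j(\alpha),\qquad J_w(\alpha)=\pm\sum_{i=1}^m\sgn g_i(\alpha).
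\end{equation}
Thus $r_p(w)\le k+m=\dim A$.
\end{proof}

\section{Reduction result.}\label{secreduce}

\begin{theorem}\label{thmreduce}
Let $A=[f_1,\dots,f_n]$ be a normalized representative of $w$ with $n>r(w)$. There are polynomials $c_i$, positive on $[0,1]$, for which $[c_1f_1,\dots,c_nf_n]$ is isotropic.
\end{theorem}

\begin{proof}
Call a list of polynomials \emph{mixed} at a point if one member is strictly positive there and another is strictly negative. We first rescale $A$ so that it is mixed on all of $[0,1]$.

Suppose that no $f_i$ vanishes at $\alpha\in[0,1]$. The $f_i$ have the same signs at a nearby rational $\beta\in(0,1)$, where $|\sigma_w(\beta)|\le r(w)<n$. So $A$ is mixed at $\alpha$. The points at which $A$ is not mixed are therefore among the roots of $f_1\cdots f_n$ in $(0,1)$. Let $P$ be the product of their distinct minimal polynomials, with $P=1$ if there are none, and define polynomials
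$$d_i=\gcd(P,f_i),\qquad F_i=Pf_i/d_i^2 .$$

We claim that $F_1,\dots,F_n$ is mixed at every $\beta\in[0,1]$. If $P(\beta)\neq0$, this holds because $A$ is mixed at $\beta$. Otherwise $\beta\in T_p$, where $p$ is the minimal polynomial of a point $\alpha$ at which $A$ is not mixed. Write $A$ as in~\eqref{eqsplit}. The $h_j(\alpha)$ all have the same sign, so $|\sigma_w(\alpha)|=k$ by~\eqref{eqcount}. Hence
$$k+|J_w(\beta)|\le r(w)<k+m .$$
By~\eqref{eqcount} again, $g_1,\dots,g_m$ is mixed at $\beta$. For $i\le m$ we have $F_i=(P/p)\,g_i/(d_i/p)^2$, and neither $P/p$ nor $d_i/p$ vanishes at $\beta$. This proves the claim.

It follows that on $[0,1]$,
$$\sum_i\max(F_i,0)\,F_i>0\qquad\text{and}\qquad\sum_i\max(-F_i,0)\,F_i<0 .$$
By the Weierstrass theorem, a nonnegative continuous function on $[0,1]$ is a uniform limit of strictly positive polynomials with rational coefficients. Since $[0,1]$ is compact, close enough approximations $y_i>0$ to $\max(F_i,0)$ and $z_i>0$ to $\max(-F_i,0)$ make both
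$$Y=\sum_i y_iF_i\qquad\text{and}\qquad Z=-\sum_i z_iF_i$$
positive on $[0,1]$. The polynomials $c_i=Zy_i+Yz_i$ are then positive, and $\sum c_iF_i=ZY-YZ=0$. Division by $P$ gives $\sum c_if_i/d_i^2=0$, so $(1/d_1,\dots,1/d_n)$ is an isotropic vector.
\end{proof}

\noindent{\bf Example.} Let $p=2x-1$ and $A=[1,p,-2p]$, for which $r=1$. This form is mixed except at $\frac12$. So $P=p$, and the $F_i$ are $p,1,-2$. They satisfy the relation with positive coefficients $1,\,2-p,\,1$, and $(1,1/p,1/p)$ is an isotropic vector of $[1,(2-p)p,-2p]$.

\section{The equality $\rho(4w)=r(4w)$.}\label{secmain}

\begin{theorem}\label{thmmain}
Every $w\in W(\qq(t))$ satisfies $\rho(4w)=r(4w)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thmbound} it is enough to show that $\rho(4w)\le r(4w)$. We use induction on $n=\rho(w)$. If $n\le r(w)$, then $\rho(4w)\le4n\le r(4w)$. If $n>r(w)$, apply Theorem~\ref{thmreduce} to a normalized representative $[f_1,\dots,f_n]$, and let $w'$ be the class of the isotropic form $[c_1f_1,\dots,c_nf_n]$. Then $\rho(w')\le n-2$, so $\rho(4w')\le r(4w')$ by induction. By Lemma~\ref{lemfour} below, $4w'=4w$.
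\end{proof}

\begin{lemma}\label{lemfour}
If the polynomial $c$ is positive on $(0,1)$, then $4[cf]=4[f]$ in $W(\qq(t))$ for all $f\in\qq(x)^\times$.
\end{lemma}

\begin{proof}
Let $G_k$ be the set of $a\in\qq(x)^\times$ such that $k[af]=k[f]$ for all $f$. It is a multiplicative group, $G_k\subset G_{2k}$, and $G_1$ contains the nonzero norms. If $a,b\in G_k$ and $a+b\ne0$, then passing to the basis $(1,1),(b,-a)$ gives the middle equality in
$$2k[f]=k[af,\ bf]=k[(a+b)f,\ ab(a+b)f]=2k[(a+b)f].$$
So $a+b\in G_{2k}$. Applying this twice, we see that \emph{$G_4$ contains every nonzero sum of four norms}.

We show that $c\in G_4$ by induction on $d=\deg c$. A positive constant is a sum of four squares, and so lies in $G_4$. A reducible $c$ is a product of two polynomials of lower degree, and their signs can be chosen to make both positive on $(0,1)$. So assume that $c$ is irreducible, and let $\xi$ be a root. If $\xi=1$, then $c$ is a positive constant times the norm $1-x$, and we are done.

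Otherwise, since $c$ has no root in $(0,1)$, the element $\xi/(\xi-1)$ is nonnegative under every real embedding of $\qq(\xi)$. By the four-square theorem it equals $g_1(\xi)^2+\dots+g_4(\xi)^2$ for some polynomials $g_i$ of degree less than $d$. Put
$$h=x+(1-x)(g_1^2+g_2^2+g_3^2+g_4^2).$$
By~\eqref{eqnorm}, $x+(1-x)g_1^2$ is a norm, and so is each $(1-x)g_i^2$. Thus $h$ is a sum of four norms. It is positive on $(0,1)$, so $h\in G_4$. Also $h(\xi)=0$ and $\deg h\le 2d-1$. Hence $h=cq$ for a polynomial $q$ of degree less than $d$ that is positive on $(0,1)$. By induction $q\in G_4$, and therefore $c=h/q\in G_4$.
\end{proof}

\noindent{\bf Comment} The two facts from which the equality is deduced in~\cite{liv} are now by-products. Multiplication by the $c_i$ preserves the signature function, so repeated use of Theorem~\ref{thmreduce} ends at a form of dimension $r(w)$ with signature function $\sigma_w$. And if $\sigma_w=0$, then $r(w)=0$, so Theorem~\ref{thmmain} gives $4w=0$.

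\appendix

\section{The role of the four-square theorem}

No weaker arithmetic input could serve, because the four-square theorem already follows from the case of Theorem~\ref{thmmain} in which $w$ is a binary form with $r(w)=0$.

To see this, let $\gamma\ne0$ be positive under every real embedding of a number field $E=\qq(\eta)$. After multiplying $\gamma$ by $(\eta+j)^2$ for a large integer $j$, we may assume that $E=\qq(\gamma)$ and $\gamma\ne1$. The minimal polynomial $p$ of $\xi=\gamma/(\gamma-1)$ has no root in $[0,1]$; choose its sign so that it is positive there. Then $r([p,-1])=0$, so $4[p]=4[1]$. By Witt cancellation, $p$ is a sum of four norms. Every norm has the shape~\eqref{eqnorm}, so clearing denominators gives
$$pe^2=x\sum_{i=1}^4a_i^2+(1-x)\sum_{i=1}^4b_i^2$$
for polynomials $e,a_i,b_i$ with no common factor. The $a_i$ and $b_i$ are not all divisible by $p$, since $e$ would then be divisible by $p$ too. Evaluation at $\xi$ gives a nontrivial relation $\gamma\sum a_i(\xi)^2=\sum b_i(\xi)^2$. If both sums are nonzero, Euler's identity writes $\gamma$ as a sum of four squares. If both vanish, the quadratic form $[1,1,1,1]$ is isotropic over $E$, and so represents every element of $E$.

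\begin{thebibliography}{99}

\bibitem{au} V. Astier and T. Unger, {\it A hermitian analogue of the Br\"ocker--Prestel theorem}, arXiv:0707.3754.

\bibitem{brocker} L. Br\"ocker, {\it Zur Theorie der quadratischen Formen \"uber formal reellen K\"orpern}, Math. Ann. {\bf 210} (1974), 233--256.

\bibitem{lam} T. Y. Lam, {\it Introduction to Quadratic Forms over Fields}, Grad. Stud. Math. {\bf 67}, Amer. Math. Soc., 2005.

\bibitem{landau} E. Landau, {\it \"Uber die Darstellung definiter Funktionen durch Quadrate}, Math. Ann. {\bf 62} (1906), 272--285.

\bibitem{levine} J. Levine, {\it Knot cobordism groups in codimension two}, Comment. Math. Helv. {\bf 44} (1969), 229--244.

\bibitem{liv} C. Livingston, {\it Knot 4--genus and the rank of classes in $W(\qq(t))$}, Pacific J. Math. {\bf 252} (2011), 113--126; arXiv:0912.1022. Section numbers refer to the arXiv version.

\bibitem{liv2} C. Livingston, {\it Signature invariants related to the unknotting number}, arXiv:1710.10530.

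\bibitem{murasugi} K. Murasugi, {\it On a certain numerical invariant of link types}, Trans. Amer. Math. Soc. {\bf 117} (1965), 387--422.

\bibitem{prestel} A. Prestel, {\it Lectures on Formally Real Fields}, Lecture Notes in Math. {\bf 1093}, Springer, 1984.

\bibitem{siegel} C. L. Siegel, {\it Darstellung total positiver Zahlen durch Quadrate}, Math. Z. {\bf 11} (1921), 246--275.

\bibitem{taylor} L. R. Taylor, {\it On the genera of knots}, in Topology of Low-Dimensional Manifolds, Lecture Notes in Math. {\bf 722}, Springer, 1979, 144--154.

\bibitem{tristram} A. G. Tristram, {\it Some cobordism invariants for links}, Proc. Cambridge Philos. Soc. {\bf 66} (1969), 251--264.

\end{thebibliography}

\end{document}
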